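\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prop}[thr]{Proposition}
\newtheorem{lem}[thr]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{From the Sinh-Gordon Equation\\ to Complete Self-Dual Vacuum Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The self-dual vacuum metrics that Dunajski, Mason and Woodhouse obtained from soliton equations are singular along hypersurfaces. We show that a suitable $SU(1,1)$ reduction gives split-signature metrics that are smooth and geodesically complete. Every solution of the elliptic sinh-Gordon equation on a Riemann surface defines an explicit smooth self-dual vacuum metric on the cotangent bundle, and this is complete exactly when the associated metric on the surface is complete. Thus every holomorphic quadratic differential on a hyperbolic surface gives a complete metric. In genus $\gamma\geq2$ we obtain a $(12\gamma-13)$-parameter family with no Killing vectors, even locally.
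\end{abstract}

\section{Introduction}

A large part of soliton theory is contained in the self-dual Yang--Mills (SDYM) equations, as was pointed out by Ward \cite{Wa85}; see \cite{MW} for a systematic account. The self-dual (SD) Einstein vacuum equations are contained in them too, if the gauge group consists of volume-preserving diffeomorphisms \cite{MN,Wa90}. Dunajski, Mason and Woodhouse \cite{DMW} combined these facts. They let a real form of $SL(2,\C)$ act on a symplectic surface $\Sigma$, and so turned solutions of the KdV, nonlinear Schr\"odinger and sine-Gordon equations into SD vacuum metrics on $\R^2\times\Sigma$. As they observed, their metrics are singular on a hypersurface, however regular the soliton is.

Later work has retained these singularities. Hitchin \cite{Hi15} interpreted them as folds in the case of $SU(2)$ Higgs bundles, and Biquard \cite{Bi} constructed deformations of the folded metrics. Further metrics were written down in \cite{CG}, starting from the Liouville, sinh-Gordon and Painlev\'e III equations, and a general local framework is given in \cite{Ca}.

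Our purpose is to obtain metrics that are both smooth and geodesically complete. The main examples are as follows. Let $B$ be a Riemann surface with a holomorphic quadratic differential $q\,dz^2$ and a metric $h=e^{2w}|dz|^2$ such that
\begin{equation}\label{shg}
\Delta w=e^{2w}-|q|^2e^{-2w},\qquad \Delta=4\p_z\p_{\bar z}.
\end{equation}
Write points of $T^*B$ as $\zeta\,dz$, and put $\rho=(1+e^{-2w}|\zeta|^2)^{1/2}$. Then
\begin{equation}\label{main}
g=\rho\,e^{2w}|dz|^2-\rho^{-1}e^{-2w}\bigl|d\zeta+(\rho q-2w_z\zeta)\,dz\bigr|^2
\end{equation}
is an SD vacuum metric of signature $(2,2)$ on the whole of $T^*B$. We prove that \emph{$g$ is geodesically complete if and only if $h$ is complete}. No decay or smallness is required. In particular, each holomorphic function on the disc gives a complete metric on $\R^4$.

The complete split-signature examples that we know from the literature have local Killing vectors. They are found among pp-waves, invariant metrics on Lie groups, and analogues of the Gibbons--Hawking and Eguchi--Hanson metrics \cite{BGPPR,Ka,An,DW}. Mason \cite{Ma} constructs asymptotically flat solutions without assuming symmetry, but implicitly, from twistor data near the flat model. To our knowledge (\ref{main}) gives the first family in this signature that is proved to be geodesically complete and to have no local Killing vectors.

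Section 2 describes the reduction of the SDYM equations that we use. In section 3 we recall the passage to gravity and show that the soliton metrics of \cite{DMW} are all incomplete. Section 4 contains the completeness theorems, followed by the curvature and moduli of (\ref{main}). In the last section we show that the Euclidean version of our construction has only one complete example, the Eguchi--Hanson metric.

\section{Self-dual Yang--Mills and the sinh-Gordon equation}

An SDYM field invariant under two translations consists of a connection on a surface and two Higgs fields. We take signature $(2,2)$, translations spanning a definite plane, and gauge group $SU(1,1)/\pm1=SO_0(2,1)$. The reduced equations are conformally invariant \cite{Hi90,Ro}, so we state them on a connected Riemann surface $B$ with local coordinate $z=t^1+it^2$.

Identify the Lie algebra with $\R^{2,1}$, of signature $(++-)$, by means of the cross product $\la a\times b,c\ra=\det(a,b,c)$. Let $\V\to B$ be a bundle with this fibre. The fields are an $SO_0(2,1)$ connection $D$ and a $\V$-valued one-form $\phi=\phi_1dt^1+\phi_2dt^2$. The equations say that
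\begin{equation}\label{pencil}
D^\lambda=D+(\phi\circ\lambda)\times\qquad\mbox{is flat whenever }|\lambda|=1,
\end{equation}
where $\lambda$ acts on $TB$ by rotation. Locally, solutions correspond to harmonic maps into the gauge group, that is, into anti-de Sitter three-space. The metric induced by the map is a constant multiple of $\la\phi,\phi\ra$.

We call a solution \emph{spacelike} if $\la\phi,\phi\ra$ is positive definite. In that case $\phi_1\times\phi_2=\pm JN$, where $J>0$ and $N$ is a future unit timelike section of $\V$. The conformal metric and the distortion
\begin{equation}\label{hk}
h=J|dz|^2,\qquad \kappa=\frac{|\phi_1|^2+|\phi_2|^2}{2J}\geq1
\end{equation}
do not depend on the choice of $z$.

To write the equations in components, put $\LL=N^\perp$ and $\theta=\phi\times N$. We regard $\LL$ as a Hermitian line bundle, oriented by the isomorphism $\theta:TB\to\LL$. Then
\begin{equation}\label{split}
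D(v+\rho N)=\nabla v+\rho s+\bigl(d\rho+\re(\bar vs)\bigr)N
\end{equation}
for a unitary connection $\nabla$ on $\LL$ and an $\LL$-valued one-form $s$. A connection of this form is flat if and only if $d_\nabla s=0$ and $d_\nabla^2=-\frac12s\wedge\bar s$. One obtains $D^\lambda$ on replacing $s$ by $s+\theta\circ\lambda$. Write
\[
\theta=a\,dz+b\,d\bar z,\qquad s=s_1dz+s_2d\bar z,
\]
so that $J=|a|^2-|b|^2$. Expanding in $\lambda$, we find that (\ref{pencil}) is the case $\epsilon=1$ of
\begin{gather}
\nabla_{\bar z}a=0,\qquad\nabla_zb=0,\qquad d_\nabla s=0,\qquad a\bar s_1=\bar bs_2,\label{c1}\\
\Delta\log|a|=|s_1|^2-|s_2|^2+\epsilon\,(|a|^2-|b|^2).\label{c2}
\end{gather}
Here we used $d_\nabla^2=-\frac12\Delta\log|a|\,dz\wedge d\bar z$. The case $\epsilon=-1$, which results from $\phi\to i\phi$, is the reduction from Euclidean signature. We take $\epsilon=1$ until section 5.

The solutions with $\kappa=1$ are those with $b=0$. Then $s_1=0$, and $\theta$ identifies $(\LL,\nabla)$ with $TB$ and its Levi-Civita connection. In the gauge $a=e^w$ the connection form of $\nabla$ is $w_zdz-w_{\bar z}d\bar z$, and
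\begin{equation}\label{conf}
\theta=e^wdz,\qquad s=k\bar\theta,\qquad k=\bar qe^{-2w}.
\end{equation}
Equations (\ref{c1}) now say that $q$ is holomorphic, and (\ref{c2}) is (\ref{shg}). Equivalently, the Gauss curvature of $h$ is $K=|k|^2-1$. Notice that $q$ occurs in the connection, and not in the Higgs field as it does in \cite{Hi15,CG}. For this reason every solution of (\ref{shg}) is spacelike.

We shall need the following existence theorem. For the statement on an arbitrary surface see the rank two case of \cite{LM}.

\begin{thr}[Wan, Wan \& Au, Li \cite{Wan,WA,Li}]\label{exist}
Let $q\,dz^2$ be holomorphic on $B$. Suppose that $q\not\equiv0$, or that $B$ is covered by the disc. Then (\ref{shg}) has exactly one solution for which $h$ is complete, and it satisfies $|k|\leq1$.
\end{thr}

\section{SDYM, self-dual gravity and null geodesics}

The link with gravity is the following result. Throughout, constant factors in the metric are unimportant.

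\begin{thr}[Mason \& Newman \cite{MN}]\label{mn}
Let $W,\Wt,Z,\Zt$ be a frame of real or complex vector fields on a four-manifold, each preserving a volume form $\nu$, and let $e_W,\dots,e_{\Zt}$ be the dual frame. Suppose that $L=W-\lambda\Zt$ and $M=Z-\lambda\Wt$ commute for all $\lambda$. Then
\[
g=f^2(e_W\odot e_{\Wt}-e_Z\odot e_{\Zt}),\qquad f^2=\nu(W,\Wt,Z,\Zt),
\]
is an SD vacuum metric. The forms $\nu(L,M,\cdot,\cdot)$ are parallel and span the anti-self-dual (ASD) two-forms.
\end{thr}

In \cite{DMW} this is applied on $U\times\Sigma$, where $U\subset\R^2$ and $\nu=dt^1\wedge dt^2\wedge\Omega_\Sigma$. The surface $\Sigma$ is the sphere, the disc or the plane, and the gauge group is $SU(2)$, $SU(1,1)$ or $SL(2,\R)$ respectively. The four vector fields are the reduced covariant derivatives. Each is the sum of a constant vector field on $U$ and a Hamiltonian vector field on $\Sigma$. Write $H_A$ for the equivariant Hamiltonian of a Lie algebra element $A$. If $\Phi_1,\Phi_2$ are the Higgs fields, then $f^2$ is a constant multiple of $H_F$, where $F=[\Phi_1,\Phi_2]$.

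For the rest of this section the frame is real. For real $\lambda$, the integral surfaces of $L,M$ are totally null. We call them twistor surfaces. The next lemma expresses Pleba\'nski's second coordinate system \cite{Pl} through the soliton surface $\sigma$ of Sym \cite{Sy}.

\begin{lem}\label{affine}
Let $\lambda$ be real, and suppose that $L,M$ project to a basis of $TU$. Where $f\neq0$, the twistor surfaces are totally geodesic and flat. Near any point of $U\times\Sigma$ they have affine coordinates that extend smoothly across $f=0$.
\end{lem}

\begin{proof}
Replacing $W,Z$ by $L,M$ does not change $g$, so assume $\lambda=0$. Since $[W,Z]=0$, a local gauge transformation and a linear change of the $t^j$ give $W=\p_1$ and $Z=\p_2$. Let $H_1,H_2$ be the Hamiltonians of the vertical parts of $\Zt,\Wt$. The term of $[L,M]$ linear in $\lambda$ gives $\p_1H_2=\p_2H_1$, so $H_j=\p_j\sigma$ for a smooth function $\sigma$.

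Now $g(W,\cdot)$ and $g(Z,\cdot)$ are the same constant multiple of $\nu(W,\cdot,Z,\Zt)$ and $-\nu(W,\Wt,Z,\cdot)$ respectively, hence of $d_\Sigma H_1$ and $d_\Sigma H_2$. Take Darboux coordinates $y^a$ on $\Sigma$ and put $x_a=\p\sigma/\p y^a$. The Jacobian $\det(\p_jx_a)$ is a constant multiple of $f^2$. Where it is nonzero we therefore have, up to scale,
\begin{equation}\label{walker}
g=2\,dx_a\,dy^a+G_{ab}(x,y)\,dy^ady^b .
\end{equation}
For such a metric $\nabla_{\p/\p x_a}\p/\p x_b=0$, and the twistor surfaces are $y=\mbox{const}$.
\end{proof}

\begin{prop}\label{nogo}
Let $\M_0$ be a component of $\{f\neq0\}$ that meets the fibre over $t\in U$. Suppose that the gauge group is $SU(2)$, or that $F(t)$ has nonzero real eigenvalues. Then $\M_0$ contains an incomplete null geodesic.
\end{prop}

\begin{proof}
In both cases $H_{F(t)}$ changes sign on $\Sigma$. So $\M_0$ has a boundary point $m$ over $t$, which we may take away from the origin if $\Sigma$ is the plane. The Hamiltonians of the Lie algebra do not all vanish at $m$.

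Since $F(t)$ is not nilpotent, $\Phi_1,\Phi_2$ span $F^\perp$ and $\mathrm{ad}\,F$ is invertible on that plane. Hence $F,[\Phi_1,F],[\Phi_2,F]$ is a basis. As $H_F(m)=0$, one of the $H_{[\Phi_j,F]}(m)$ is nonzero. In other words, the derivative of $f^2$ at $m$ along one of the Higgs vector fields is nonzero. These vector fields are constant combinations of the frame, so for generic real $\lambda$ the same holds for $L$ or $M$. We obtain a curve $\Gamma:[0,\delta]\to U\times\Sigma$, tangent to $L$ or $M$, with $\Gamma(0)=m$ and $\Gamma(0,\delta]\subset\M_0$.

Suppose that $\M_0$ is null complete. Then the twistor surface in $\M_0$ containing $\Gamma(0,\delta]$ is a complete flat affine surface, and is covered by the affine plane. By Lemma \ref{affine} the lift of $\Gamma$ to this plane converges as its parameter tends to $0$. Thus $m\in\M_0$, which is false.
\end{proof}

This covers all the soliton metrics of \cite{DMW}. The attractive nonlinear Schr\"odinger and hyperbolic sine-Gordon equations have gauge group $SU(2)$. For the KdV, repulsive nonlinear Schr\"odinger and elliptic sine-Gordon equations, the potentials given there make $F$ a real multiple of
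\[
\begin{pmatrix}1&0\\ *&-1\end{pmatrix},\qquad
\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
respectively. Deleting the singular set therefore never leaves a complete metric. This leads us to the spacelike solutions, for which $F$ is timelike.

\section{Complete self-dual metrics on disc bundles}

Let $(D,\phi)$ be a spacelike solution of (\ref{pencil}), and let $\M\subset\V$ be the bundle of future unit timelike vectors $Y$. Its fibres are hyperbolic planes. We write
\[
Y=v+\rho N,\qquad v\in\LL,\qquad \rho=-\la Y,N\ra=\sqrt{1+|v|^2}.
\]
Let $D_j$ be the horizontal lift of $\p_j$, and let $X_j$ be the vertical vector field $\phi_j\times Y$. These preserve $\nu=dt^1\wedge dt^2\wedge\Omega_\Sigma$, where $\Omega_\Sigma$ is the hyperbolic area form. By (\ref{pencil}), Theorem \ref{mn} applies to
\[
W=D_1-iD_2,\quad\Wt=D_1+iD_2,\quad Z=X_1+iX_2,\quad\Zt=X_1-iX_2 .
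\]
Since $\Omega_\Sigma(X_1,X_2)=\pm\det(\phi_1,\phi_2,Y)$, we can take $f^2=J\rho$, which never vanishes. We obtain a smooth SD vacuum metric on all of $\M$:
\begin{equation}\label{gen}
\begin{split}
g&=f^2|dz|^2-f^{-2}\bigl(\la\phi_1,DY\ra^2+\la\phi_2,DY\ra^2\bigr),\\
g^{-1}&=f^{-2}\bigl(D_1^2+D_2^2-X_1^2-X_2^2\bigr).
\end{split}
\end{equation}

In indefinite signature, conservation of energy does not bound the velocity of a geodesic. The extra bound that we need comes from the Casimir of the gauge group. For a particle in a Yang--Mills field the Casimir is conserved \cite{Wo}. Here it is a conformal Killing tensor, so it is conserved along null geodesics, and we shall see that it grows at most quadratically along the others.

\begin{thr}\label{complete}
Let $(D,\phi)$ be a spacelike solution for which $h$ is complete and $\kappa$ is bounded. Then all geodesics of (\ref{gen}), whether spacelike, timelike or null, are complete.
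\end{thr}

\begin{proof}
For $p\in T^*\M$ put $P_j=p(D_j)$, $\Pi_j=p(X_j)$ and $Q=\sum_j(P_j^2-\Pi_j^2)$. The geodesic flow has Hamiltonian $\frac12E$, where $E=f^{-2}Q$, and the velocity is
\begin{equation}\label{vel}
f^{-2}\sum_j(P_jD_j-\Pi_jX_j).
\end{equation}
Let $\pi\in Y^\perp$ be dual, in the hyperbolic metric, to the restriction of $p$ to the fibre, and put $\Cas=\la\pi,\pi\ra$. Consider an integral curve defined on a bounded interval. It is enough to show that it stays in a compact subset of $T^*\M$.

\emph{The vertical momentum.} The local flows of $D_j$ and $X_j$ map fibres isometrically to fibres. Hence $\Cas$ Poisson commutes with $P_j$ and $\Pi_j$, and so with $Q$. It follows that $\dot\Cas=\frac12Q\{\Cas,f^{-2}\}$. On a fibre $J$ is constant, and the hyperbolic gradient of $\rho$ has length $|v|<\rho$. Therefore
\[
|\dot\Cas|=|E|\,\bigl|\la\pi,\mathrm{grad}\log\rho\ra\bigr|\leq|E|\sqrt\Cas .
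\]
As $E$ is constant, $\Cas$ is bounded on the interval.

\emph{The motion in $B$.} Because $\phi_j$ is orthogonal to $N$, the hyperbolic length of $X_j$ satisfies $|X_j|^2=|\phi_j|^2+\la\phi_j,v\ra^2\leq\rho^2|\phi_j|^2$. Thus
\begin{equation}\label{Pi}
|\Pi_j|\leq\rho\,|\phi_j|\sqrt\Cas,\qquad \sum_j\Pi_j^2\leq2\kappa J\rho^2\,\Cas .
\end{equation}
By (\ref{vel}), the squared speed of the projected curve in the metric $h$ is
\begin{equation}\label{speed}
J|\dot z|^2=Jf^{-4}\sum_jP_j^2=Jf^{-4}\Bigl(Ef^2+\sum_j\Pi_j^2\Bigr)\leq|E|+2\kappa\,\Cas .
\end{equation}
This is bounded. Since $h$ is complete, the projected curve stays in a compact subset of $B$.

\emph{The motion in the fibre.} We have $|X_j\rho|=|\det(\phi_j,v,N)|\leq\rho|\phi_j|$. The derivative of $\rho$ along $D_j$ is $-\la v,s(\p_j)\ra$, because $DN=s$. So (\ref{vel}) and (\ref{Pi}) give
\[
|\dot\rho|\leq\bigl(|s(\dot z)|+2\kappa\sqrt\Cas\,\bigr)\rho .
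\]
The bracket is bounded by the previous two steps, and hence so is $\rho$.

The geodesic therefore stays in a compact subset of $\M$. The vertical components of $p$ are bounded because $\Cas$ is, and the horizontal ones by (\ref{speed}).
\end{proof}

The hypotheses hold for every spacelike solution on a closed surface. They also hold for a quasiconformal harmonic diffeomorphism onto a totally geodesic hyperbolic plane in anti-de Sitter space, since $h$ is then comparable to the induced metric.

\subsection{Sinh-Gordon metrics}

For $\kappa=1$ the condition on $h$ is also necessary. The proof uses a theorem of Cheng and Yau \cite{CY}: a spacelike hypersurface of constant mean curvature that is a closed subset of Minkowski space is complete in its induced metric.

\begin{thr}\label{iff}
For every solution of (\ref{shg}), formula (\ref{main}) defines a smooth SD vacuum metric on $T^*B$. The following are equivalent:
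\begin{itemize}
\item[(i)] $h$ is complete;
\item[(ii)] $g$ is geodesically complete;
\item[(iii)] $g$ is null geodesically complete.
\end{itemize}
Consequently each pair $(B,q)$ in Theorem \ref{exist} determines exactly one complete metric of the form (\ref{main}).
\end{thr}

\begin{proof}
Substituting (\ref{split}) and (\ref{conf}) in (\ref{gen}) gives
\begin{equation}\label{frame}
g=\rho|\theta|^2-\rho^{-1}|\eta|^2,\qquad \eta=\nabla v+\rho k\bar\theta .
\end{equation}
Identify $\M$ with $T^*B$ by $\bar v\theta=\zeta\,dz$. Then $\bar\eta=e^{-w}\bigl(d\zeta+(\rho q-2w_z\zeta)dz\bigr)$, which gives (\ref{main}). Theorem \ref{complete} shows that (i) implies (ii), and (ii) contains (iii).

Assume (iii). We may pass to the universal cover of $B$, and trivialise $\V$ by the flat connection $D^1$. Then $\M=B\times\Sigma$, where $\Sigma\subset\R^{2,1}$ is the unit hyperboloid. By (\ref{split}), with $\theta+k\bar\theta$ in place of $s$, the exterior derivative of the $\R^{2,1}$-valued form $\theta$ is
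\[
d_\nabla\theta+\re\bigl((\bar\theta+\bar k\theta)\wedge\theta\bigr)N=0 .
\]
So $\theta=d\sigma$ for an immersion $\sigma:B\to\R^{2,1}$ with induced metric $h$ and normal $N$. Since $dN=\theta+k\bar\theta$, the shape operator is $S\tau=\tau+k\bar\tau$, and $\sigma$ has mean curvature one. The part of $dY$ tangent to $\sigma$ is $\eta+\rho\,d\sigma$, so (\ref{frame}) becomes
\begin{equation}\label{cmc}
g=2\la d\sigma,dY\ra-\rho^{-1}\bigl(\la dY,dY\ra+\la N,dY\ra^2\bigr).
\end{equation}

Decompose $\sigma=x+uY$ with $x\in Y^\perp$, and put $x_a=\la x,\p Y/\p y^a\ra$. For fixed $Y$ the map $x$ is a local diffeomorphism, because $\sigma$ is spacelike. In the coordinates $x_a,y^a$ the metric (\ref{cmc}) has the form (\ref{walker}). Thus $B\times\{Y\}$ is totally null, totally geodesic and flat, with developing map $x:B\to Y^\perp$. It is simply connected, and complete by (iii), so $x$ is a diffeomorphism. Hence $\sigma$ is an entire graph, and (i) follows from the theorem of Cheng and Yau.
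\end{proof}

Here are some complete examples.
\begin{itemize}
\item[1)] {\bf Liouville.} If $q=0$ then $h$ is hyperbolic, and $g=\rho h-\rho^{-1}|\nabla v|^2$. This is the known split-signature form of the Eguchi--Hanson metric.

\item[2)] {\bf Constant solution.} If $B=\C$ and $q=1$ then $w=0$. We get the pp-wave $g=-2\re(d\zeta\,d\bar z)-(1+|\zeta|^2)^{-1/2}|d\zeta|^2$.

\item[3)] {\bf One soliton.} On the half-plane $t=\re z>0$ with $q=1$, the complete solution is $e^w=\coth t$. Then $\rho^2=1+|\zeta|^2\tanh^2t$ and
\[
g=\rho\coth^2t\,|dz|^2-\frac{\tanh^2t}{\rho}\Bigl|d\zeta+\Bigl(\rho+\frac{2\zeta}{\sinh2t}\Bigr)dz\Bigr|^2 .
\]
The other solution $e^w=\tanh t$ gives a metric that is smooth but incomplete.

\item[4)] {\bf Painlev\'e III.} For $B=\C$ and $q=z^n$, $n\geq1$, the complete solution is radial by uniqueness, and (\ref{shg}) reduces to the third Painlev\'e equation.
\end{itemize}

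\subsection{Curvature and moduli}

The tangent plane to a twistor surface $B\times\{Y\}$ is a copy of the spin space on which the Weyl spinor is defined. We may therefore regard the Weyl spinor as a quartic form $\Psi(\tau)$ in $\tau\in TB$. Put $\II(\tau,\tau')=h(S\tau,\tau')$, so that
\[
\II(\tau,\tau)=|\tau|^2+\re(\bar k\tau^2),\qquad
\nabla\II=\re(c\,\theta^3),\qquad c=e^{-3w}(q_z-4w_zq).
\]

\begin{prop}\label{weyl}
Up to a constant factor,
\begin{equation}\label{psi}
\Psi(\tau)=\Bigl(\frac3\rho-\rho\Bigr)\II(\tau,\tau)^2-\rho K|\tau|^4-\re(c\,\bar v\,\tau^4).
\end{equation}
The metric is never flat. If $q$ has a simple zero, it is algebraically general on a dense open set. If $h$ is complete, the polynomial invariants of the Weyl tensor are bounded on $\M$.
\end{prop}

\begin{proof}
For a metric (\ref{walker}) one has, up to the sign convention for curvature,
\[
R\Bigl(\frac{\p}{\p x_a},\frac{\p}{\p y^i},\frac{\p}{\p x_b},\frac{\p}{\p y^j}\Bigr)=\frac12\frac{\p^2G_{ij}}{\p x_a\p x_b}.
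\]
Let $\xi\in Y^\perp$ be the projection of $\tau$, and let $\xi^*=Y\times\xi$. As the curvature is self-dual, $\Psi(\tau)$ is a constant multiple of $\p_\xi^2G(\xi^*,\xi^*)$, the derivatives being taken in $x$ at fixed $Y$ (compare \cite{Pl}).

Regard $u$ as a function of $x$, so that $N=\rho(Y+\mathrm{grad}\,u)$ and $\rho^{-2}=1-|\mathrm{grad}\,u|^2$. Modulo terms linear in $x$, (\ref{cmc}) gives
\[
G=(2u-\rho^{-1})\la dY,dY\ra-\rho\la\mathrm{grad}\,u,dY\ra^2,\qquad
G(\xi^*,\xi^*)=2u|\xi|^2-\rho|\tau|^2 .
\]
Let a prime denote $\p_\xi$, and put
\[
n=|\tau|^2,\qquad r=h(\tau,v),\qquad \ell=\II(\tau,\tau),\qquad m=\II(\tau,v).
\]
Then $|\xi|^2=n+r^2$ and $u'=-r$. The normal and tangential parts of $\sigma''=u''Y$ and $Y'=0$ are
\[
u''=\ell/\rho,\qquad\nabla_\tau\tau=\ell v/\rho,\qquad\rho'=-m,\qquad\nabla_\tau v=-\rho S\tau .
\]
It follows that
\[
n'=\frac{2r\ell}\rho,\qquad
\ell'=\re(c\tau^3)+\frac{2\ell m}\rho,\qquad
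m'=\re(c\tau^2v)+\frac\ell\rho\,\II(v,v)-\rho|S\tau|^2 .
\]
Therefore
\begin{align*}
(2u|\xi|^2-\rho n)''={}&\frac\ell\rho\bigl(2n+2r^2+2\ell+n\,\II(v,v)-2rm\bigr)-\rho n|S\tau|^2\\
&+n\re(c\tau^2v)-2r\re(c\tau^3).
\end{align*}
The second line equals $-\re(c\bar v\tau^4)$. Since $\mathrm{tr}\,S=2$ and $\det S=-K$, we also have
\[
|S\tau|^2=2\ell+Kn,\qquad n\,\II(v,v)-2rm+|v|^2\ell=2(n|v|^2-r^2).
\]
Substitution gives (\ref{psi}).

The functions $\rho^{-1},\rho,v,\bar v$ are linearly independent on a fibre, and $\II\neq0$, so $g$ is not flat. Over a simple zero of $q$ we have $c\neq0$ and $\Psi=3\rho^{-1}\tau^2\bar\tau^2-\re(c\bar v\tau^4)$. This has four distinct roots unless $|cv|$ is $0$ or $3/\rho$. The metric is real analytic by elliptic regularity, so the roots are distinct on a dense open set.

Finally, the pull-back of $\Omega_\Sigma$ by $Y$ is one of the parallel ASD forms. The parallel area form on spin space is thus that of $Y^\perp$, which is $\rho$ times the area form of $h$. So $\rho^{-1/2}$ times an $h$-orthonormal frame is a normalised spin frame. If $h$ is complete then $|k|\leq1$ and $-1\leq K\leq0$ by Theorem \ref{exist}. The universal cover of $B$ then has bounded curvature and infinite injectivity radius, and the interior estimate for the bounded holomorphic differential $q\,dz^2$ bounds its derivative $c$. By (\ref{psi}), the components of the Weyl spinor in these frames are $O(1/\rho)$, uniformly on $\M$.
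\end{proof}

We next show that $h$ can be recovered from the four-dimensional geometry. Let $I$ be the complex structure of $T^*B$, whose $(1,0)$-forms are spanned by $\theta$ and $\bar\eta$. The parallel ASD forms of Theorem \ref{mn} are spanned by the K\"ahler form of $I$ and the real and imaginary parts of the canonical form:
\[
\omega=\frac i2\bigl(\rho\,\theta\wedge\bar\theta-\rho^{-1}\bar\eta\wedge\eta\bigr),\qquad
\alpha=\bar\eta\wedge\theta=d(\zeta\,dz).
\]
One can also check $d\omega=0$ directly from
\[
d\rho=\rho^{-1}\re(\bar v\eta)-\re(\bar vk\bar\theta),\qquad
d_\nabla\eta=-\tfrac12v\,\theta\wedge\bar\theta+\rho^{-1}k\re(\bar v\eta)\wedge\bar\theta .
\]

\begin{thr}\label{moduli}
Let $g,g'$ be complete metrics (\ref{main}) over surfaces $B,B'$ covered by the disc.
\begin{itemize}
\item[(a)] There is an isometry from $g$ to $g'$ taking $I$ to $\pm I'$ if and only if $h$ and $h'$ are isometric.
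\item[(b)] If $B$ and $B'$ are closed, every isometry takes $I$ to $\pm I'$.
\item[(c)] If $B$ is closed and $q\not\equiv0$, then $g$ has no nonzero Killing vector on any open set.
\end{itemize}
\end{thr}

\begin{proof}
(a) The fibres of $T^*B$ are copies of $\C$. By Liouville's theorem, a holomorphic or antiholomorphic diffeomorphism $T^*B\to T^*B'$ maps fibres to fibres. On a fibre $-g=\rho^{-1}|dv|^2$, which has Gauss curvature $\rho^{-3}$. So the isometry preserves $\rho$. On the orthogonal complement $\eta=0$ of the fibres we have $g=\rho h$, and hence the induced map $B\to B'$ is an isometry. Conversely, $h$ determines $|k|^2=K+1$, and so determines $q$ up to a constant phase. A constant rotation of $v$ in (\ref{frame}) absorbs this phase.

(b) The pull-back of $I'$ is a parallel orthogonal complex structure. Its K\"ahler form is ASD. Otherwise $g$ would be Ricci-flat and K\"ahler for both orientations, hence flat, contrary to Proposition \ref{weyl}. The pull-back of $\omega'$ is therefore $\mu_0\omega+\re(\mu_1\alpha)$, with constants satisfying $\mu_0^2-|\mu_1|^2=1$.

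The two surfaces have the same genus $\gamma$, and the zero section generates $H_2(\M,\mathbb Z)$. The form $\alpha$ is exact. On the zero section $\omega=(1-|k|^2)\,dA_h=-K\,dA_h$, so its period is $4\pi(\gamma-1)$. The same is true of $\omega'$. Hence $\mu_0=\pm1$ and $\mu_1=0$.

(c) Let $\widetilde\M$ be the universal cover. It is analytic and geodesically complete. So a Killing vector on a small connected open set extends to $\widetilde\M$, and has a complete flow there \cite[Ch.~VI]{KN}.

First let $T$ be a Killing vector on $\widetilde\M$ that preserves $I$. By the proof of (a), its flow induces isometries of $h$ on the disc. These preserve the infinite discrete set $\{K=-1\}$ of zeros of $q$, so they fix it pointwise and are trivial. The flow then acts on each fibre by a rotation $v\mapsto e^{i\chi}v$. It preserves the distribution $\eta=0$, which along the zero section is $\nabla v=-k\bar\theta$. Thus $e^{i\chi}k=k$, and $T=0$.

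Now let $T$ be any Killing vector on $\widetilde\M$. It acts linearly on the space of parallel ASD forms. A deck transformation $\delta$ fixes all these forms, so $\delta_*T-T$ annihilates them, and vanishes by the last paragraph. Hence $T$ descends to $\M$. By (b) it preserves $I$, and so $T=0$.
\end{proof}

In genus $\gamma\geq2$ the pairs $(B,q)$ depend on $12\gamma-12$ real parameters. Apart from discrete identifications, only the phase of $q$ is lost in passing to $g$. We obtain a $(12\gamma-13)$-parameter family of complete SD vacuum metrics with no local symmetry. In particular none of them is locally a pp-wave or a Gibbons--Hawking metric. Over the disc, (a) shows that one metric $g$ arises from at most a two-parameter family of isometry classes of $h$, one for each parallel complex structure. The family on $\R^4$ is therefore infinite-dimensional.

\section{Final remarks}

\subsection{The twistor surfaces}

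Formula (\ref{cmc}) has a simple interpretation. If $B$ is simply connected and $h$ is complete, each timelike line in $\R^{2,1}$ meets the surface $\sigma$ exactly once. Thus $\M$ is the space of timelike lines in three-dimensional Minkowski space. The twistor surfaces for $\lambda=1$ are the families of parallel lines, with their natural affine structure. Other values of $\lambda$ on the unit circle give the same picture for the associated family of constant mean curvature surfaces.

\subsection{Euclidean signature}

A spacelike solution of (\ref{c1}) and (\ref{c2}) with $\epsilon=-1$ gives a smooth Riemannian hyper-K\"ahler metric $g_+$ on $\M$. It is (\ref{gen}) with the minus signs changed to plus signs. In this signature completeness is rigid.

\begin{thr}
If $g_+$ is complete, then $B$ is the sphere and $g_+$ is the Eguchi--Hanson metric.
\end{thr}

\begin{proof}
Pass to the universal cover of $B$. The volume form of $g_+$ is $f^2\nu$, so its Laplacian is $f^{-2}\sum_j(D_j^2+X_j^2)$. Harmonic functions on $B$ therefore pull back to harmonic functions on $\M$. A complete Ricci-flat manifold has no nonconstant bounded harmonic function \cite{Ya}, so $B$ is not the disc. It thus contains $\C$ as a dense subset, and we work there.

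Since $|a|>|b|$, the last equation in (\ref{c1}) gives $|s_1|\leq|s_2|$. Hence
\[
P=|a|^2-|b|^2+|s_2|^2-|s_1|^2>0,\qquad\Delta\log|a|=-P .
\]
Any section $\beta\not\equiv0$ of $\LL$ with $\nabla_z\beta=0$ has isolated zeros, and satisfies $\Delta\log|\beta|=P$ away from them. If $b\not\equiv0$, then $\log|b/a|$ is a negative, nonconstant subharmonic function on $\C$, which is impossible. So $b=0$, and then $s_1=0$ and $\nabla_zs_2=0$.

If $s_2\not\equiv0$, then $\Delta\log|s_2|\geq|s_2|^2$. The metric $|s_2|^2|dz|^2$ on $\C$ then has curvature at most $-1$ away from its zeros, contradicting the Ahlfors--Schwarz lemma. So $s=0$, and $h$ has curvature $+1$. It is the metric induced on the closed submanifold $v=0$, and is therefore complete. Thus $B$ is the round sphere, which covers no other Riemann surface, and $g_+=\rho h+\rho^{-1}|\nabla v|^2$ is the Eguchi--Hanson metric.
\end{proof}

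\subsection{Other reductions}

We have not classified all complete metrics that the construction of \cite{DMW} can produce. The cases left open include nilpotent $F$, and timelike $F$ when $\Sigma$ is the plane or when the two translations do not span a definite plane. We also do not know whether the bound on $\kappa$ in Theorem \ref{complete} can be dropped.

\end{document}
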